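\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\slope}[2]{\langle #1,#2\rangle}
\newcommand{\En}{\mathcal{E}}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1.}}

\title{Solving the distributional equation\\ of the noisy min-max game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the noisy min-max game, two players walk down a $d$-ary tree whose edges carry independent fair signs. One player maximises the sum of the signs and the other minimises it. We find all solutions of the recursive distributional equation of this game, for every $d\geq 2$. For $d\geq 3$ there are, up to shifts, exactly two solutions on the even integers, one stable and one unstable, and the value of the game converges in distribution under every law of independent boundary values. Boundary values in $\{0,2\}$ give a single critical parameter, and the unstable solution is the limit at this parameter only. This answers questions of Angel, Ray, and Spinka.
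\end{abstract}

\section{Introduction}
\label{sec:intro}

A long game is usually evaluated by cutting its tree at some depth, assigning values to the leaves, and propagating them to the root by minima and maxima. One would like to know how much of the leaf values is remembered at the root. When the game is random, this becomes a question about the fixed points of an operator on probability distributions.

We consider the full $d$-ary tree with independent weights on the edges, each uniform on $\{-1,1\}$. In every round the maximiser moves to a child of the current node, and then the minimiser does the same. After $n$ rounds the payoff is the sum of the traversed weights and of a \emph{boundary value} placed at the final node. If the boundary values are independent with law $\mu$, then the value of the game has law $T^n\mu$, where
\[
T\mu \text{ is the law of }\quad \max_{1\leq i\leq d}\Big(\xi_i+\min_{1\leq j\leq d}\big(\xi_{ij}+V_{ij}\big)\Big).
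\]
Here the $\xi$'s are fair signs, the $V_{ij}$ have law $\mu$, and all are independent. The equation $T\mu=\mu$ is a recursive distributional equation in the sense of Aldous and Bandyopadhyay~\cite{AB}. We call a probability law that satisfies it a \emph{solution}.

\begin{problem}
\label{pro:main}
Find all solutions, and determine the behaviour of $T^n\mu$ as $n\to\infty$.
\end{problem}

Pearl~\cite{Pearl} analysed the corresponding game without edge weights. There, each value of the distribution function evolves separately, under a polynomial with a single fixed point in $(0,1)$. This point is repelling, so two-valued leaves exhibit a sharp threshold. Martin and Stasi\'nski~\cite{MS} studied the same game on Galton--Watson trees. Edge weights couple the values of the distribution function, and the reduction to one variable is then lost. Devroye and Kamoun~\cite{DK} considered additive edge weights and studied the linear growth of the value.

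The game above was investigated by Angel, Ray, and Spinka~\cite{ARS}. For zero boundary values they prove that the value converges in distribution when $d\geq3$, and almost surely when $d$ is large. They leave Problem~\ref{pro:main} open in their concluding section. For $d\geq3$ they know one stable solution, conjecture a second, unstable one, and are aware of no others apart from shifts. For random boundary values they leave open whether a single critical parameter separates two limits, and they expect a distinct limiting behaviour at that parameter. The binary tree behaves differently, and the complete list of its solutions is the subject of their Problem~6.2.

We settle these questions. A law is called a \emph{lattice law} if it is supported on $2\Z$. We write $\mu+a$ for the translate of $\mu$ by $a$, and $\preceq$ for the stochastic order.

\begin{theorem}
\label{thm:main}
For every $d\geq3$ there are lattice laws $S\prec U\prec S+2$ with the following properties.
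\begin{enumerate}
\item The lattice solutions are exactly the laws $S+2m$ and $U+2m$, for $m\in\Z$.
\item For every lattice law $\mu$, the sequence $T^n\mu$ converges to one of these solutions. The laws attracted to $S+2m$ form an open set, and their convergence is exponentially fast. No two distinct laws attracted to $U+2m$ are comparable in $\preceq$.
\item Let $\mu_p=(1-p)\delta_0+p\delta_2$. There is $p_c\in(0,1)$ such that $T^n\mu_p$ converges to $S$ if $p<p_c$, to $U$ if $p=p_c$, and to $S+2$ if $p>p_c$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:real} we remove the restriction to lattice laws, and we list all solutions for $d=2$.

The main step is to show that every lattice solution is symmetric: exchanging the players only shifts it. We encode a solution by a doubly infinite sequence and compare this sequence with its two nearest mirror images. Each difference satisfies a linear recurrence. We prove that the first recurrence is contracting or the second is expanding, so one of the differences vanishes. The same two inequalities then show that one solution attracts and the other repels. They are rather tight for $d=3$, so we give the constants explicitly. All the numerical steps can be checked with a pocket calculator.

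\section{Distributions and profiles}
\label{sec:basic}

We identify a lattice law $\mu$ with the sequence $F_j=\mu\big((-\infty,2j]\big)$, $j\in\Z$. The supremum distance between such sequences metrises convergence in distribution, and $\mu\preceq\mu'$ means that $F_j\geq F'_j$ for all $j$. In these terms
\begin{equation}
\label{eq:T}
z_{2j}=1-\frac{F_{j-1}+F_j}{2},\qquad
z_{2j+1}=1-\frac{z_{2j}^d+z_{2j+2}^d}{2},\qquad
(TF)_j=z_{2j+1}^d .
\end{equation}
Indeed, $z_{2j}$ is the probability that one argument of a minimum exceeds $2j-1$, and $z_{2j+1}$ is the probability that one argument of the maximum is at most $2j$. Thus $T$ is continuous, is monotone in $\preceq$, and commutes with shifts. By a \emph{shift} of a lattice law we always mean a translate by an even integer.

A \emph{profile} is a sequence $z\in[0,1]^\Z$ such that
\begin{equation}
\label{eq:rec}
2(1-z_k)=z_{k-1}^d+z_{k+1}^d\qquad\text{for all }k\in\Z,
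\end{equation}
and whose odd-indexed terms are non-decreasing, with limits $0$ at $-\infty$ and $1$ at $+\infty$. The even-indexed terms are then non-increasing, with limits $1$ and $0$. By~\eqref{eq:T}, the formula $F_j=z_{2j+1}^d$ is a bijection between profiles and lattice solutions. All terms of a profile lie in $(0,1)$: a term $0$ has both neighbours equal to $1$ and vice versa, which would make the sequence periodic.

Profiles are preserved by even shifts of the index and by the \emph{reflections} $k\mapsto m-k$ with $m$ odd. A profile is \emph{centred} if $z_{-1}\leq z_0\leq z_1$.

\begin{lemma}
\label{lem:centre}
Every profile becomes centred after an even shift or a reflection.
\end{lemma}

\begin{proof}
Let $D_k=(-1)^k(z_{k+1}-z_k)$. This sequence tends to $-1$ at $-\infty$ and to $1$ at $+\infty$, so $D_{k-1}\leq0\leq D_k$ for some $k$. If $k$ is even then $(z_{k+j})_j$ is centred. If $k$ is odd then $(z_{k-j})_j$ is centred.
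\end{proof}

We will often use the slope
\[
\slope ab=\frac{a^d-b^d}{a-b},\qquad \slope aa=da^{d-1}.
\]
It is the mean of $du^{d-1}$ between $a$ and $b$. Hence it increases in both arguments, and by convexity
\begin{equation}
\label{eq:slope}
d\Big(\frac{a+b}2\Big)^{d-1}\leq\slope ab\leq d\max(a,b)^{d-1}.
\end{equation}

\section{Tails}
\label{sec:tails}

From now until Section~\ref{sec:real} we assume that $d\geq3$. We fix the constants
\[
b_d=\frac d2\big(1+0.6^d\big),\qquad
(\gamma,y_*)=\begin{cases}(0.59,\ 0.64)&\text{if }d\leq4,\\ (0.55,\ 0.6)&\text{if }d\geq5.\end{cases}
\]
This section studies the two halves of a centred profile separately. A \emph{tail} is a sequence $(u_i,v_i)_{i\geq0}$ in $[0,1]^2$ such that $u_0\leq v_0$, the $u_i$ are non-increasing with limit $0$, and
\begin{equation}
\label{eq:tail}
2(1-v_i)=u_i^d+u_{i+1}^d,\qquad 2(1-u_{i+1})=v_i^d+v_{i+1}^d\qquad(i\geq0).
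\end{equation}
We say that the tail \emph{starts at} $u_0$. The $v_i$ are non-decreasing, so removing the first pair of a tail leaves a tail.

We begin with an instance of the crossing property of Moore and Shannon~\cite{MoSh}:
\begin{equation}
\label{eq:MS}
u\in[0,1]\ \text{ and }\ u^d\leq1-u\quad\Longrightarrow\quad(1-u^d)^d\geq1-u .
\end{equation}
To verify it for $0<u<1$, put $\ell(w)=\log w\,\log(1-w)$. The function $w(1-w)\ell'(w)=(1-w)\log(1-w)-w\log w$ is concave on $[0,\frac12]$ and vanishes at both ends, so $\ell$ increases there. Since $u^d\leq\min(u,1-u)$ and $\ell(u)=\ell(1-u)$, we get $\ell(u^d)\leq\ell(u)$, which is~\eqref{eq:MS}.

\begin{lemma}
\label{lem:head}
Let $u\in[0,1]$, $0\leq u'\leq0.6u$, and $v=1-(u^d+u'^d)/2$. If $u\leq v$ and $u^d+v^d\leq2(1-u)$, then $u<\gamma$.
\end{lemma}

\begin{proof}
Bernoulli's inequality gives $v^d\geq1-b_du^d$. Hence $g(u)\leq0$, where $g(u)=2u-1-(b_d-1)u^d$. For $d=3,\ldots,7$ the numbers $(b_d-1)\,0.8^d$ are at most $0.43$, $0.52$, $0.56$, $0.57$, $0.55$. For $d\geq8$ they are at most $(d/2-0.9)\,0.8^d<0.53$. Thus $g(0.8)>0$. Also $g(\gamma)>0$, because $(b_d-1)\gamma^d$ is at most $0.17$ for $d\leq4$, and at most $0.57\,(0.55/0.8)^5<0.1$ for $d\geq5$. As $g$ is concave, $u\notin[\gamma,0.8]$.

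Suppose that $u>0.8$. From $u\leq v$ we get $u^d\leq1-u<0.2$, so $u<1$ and $d\geq8$. Then $v\geq1-0.51u^d\geq(1-u^d)^{0.51}$. By~\eqref{eq:MS} we have $v^d\geq(1-u)^{0.51}>2(1-u)$, since $0.2^{0.49}<\frac12$. This contradicts the assumption.
\end{proof}

\begin{lemma}
\label{lem:decay}
Every tail satisfies $u_1<\gamma$ and $u_1\leq0.6u_0$. If $d\leq4$ and $\alpha=u_0^d$, then also $u_1<0.4$, $\alpha<0.461$, $u_1\leq d\alpha/4$, and
\begin{equation}
\label{eq:v-bound}
1-v_0^d\leq\begin{cases}1.5\alpha-0.75\alpha^2+0.76\alpha^3&\text{if }d=3,\\ 2\alpha&\text{if }d=4.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Equations~\eqref{eq:tail} and Bernoulli's inequality give
\begin{equation}
\label{eq:crude}
u_{i+1}\leq\tfrac d4\big(u_i^d+2u_{i+1}^d+u_{i+2}^d\big)\leq d\,u_i^d .
\end{equation}
Hence $u_{i+1}\leq0.6u_i$ for all large $i$. By downward induction, it suffices to prove the lemma under the assumption $u_2\leq0.6u_1$. Since $u_1\leq v_0\leq v_1$, Lemma~\ref{lem:head} applies to $u_1,u_2,v_1$ and gives $u_1<\gamma$. Moreover,
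\begin{equation}
\label{eq:u1}
2u_1\leq(1-v_0^d)+b_du_1^d .
\end{equation}

\case{Case $d\geq5$}
We have $v_0^d\geq1-u_0$. If $u_0^d\geq1-u_0$, this follows from $v_0\geq u_0$. Otherwise it follows from $v_0\geq1-u_0^d$ and~\eqref{eq:MS}. As $b_d\gamma^{d-1}\leq0.54\,d\,0.55^{d-1}<\frac13$, inequality~\eqref{eq:u1} gives $u_1\leq0.6u_0$.

\case{Case $d\leq4$}
The number $1-v_0^d$ is bounded both by $1-u_0^d$ and by $\frac d2(u_0^d+u_1^d)$. Averaging these bounds with the weights $\frac d{d+2}$ and $\frac2{d+2}$, we obtain
\[
2u_1\leq\tfrac d{d+2}+\big(b_d+\tfrac d{d+2}\big)u_1^d .
\]
The right-hand side is convex in $u_1$. It is less than $0.76$ at $0.4$ and less than $1.1$ at $0.59$, so $u_1<0.4$. If we had $u_1>0.6u_0$, then~\eqref{eq:u1} would give
\[
2\leq\Big(\tfrac d2\big((\tfrac53)^d+1\big)+b_d\Big)\,0.4^{d-1}<1.7 .
\]
Therefore $u_1\leq0.6u_0$.

From $u_0\leq v_0\leq1-\alpha/2$ we get $u_0<0.772$ and $\alpha<0.461$ for $d=3$, and $u_0<0.8$ and $\alpha<0.41$ for $d=4$. Let $\varphi(m)=1-(1-m)^d$. Then
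\begin{equation}
\label{eq:phi}
1-v_0^d\leq\varphi(\alpha/2)+\tfrac d2u_1^d .
\end{equation}
By~\eqref{eq:u1} we have $G(u_1)\leq\varphi(\alpha/2)$, where $G(u)=2u-(b_d+\frac d2)u^d$. The function $G$ increases on $[0,0.44]$, and this interval contains $u_1$ and $d\alpha/4$. In the above ranges of $\alpha$,
\begin{align*}
G(3\alpha/4)&\geq1.5\alpha-1.41\alpha^3\geq1.5\alpha-0.75\alpha^2+0.125\alpha^3=\varphi(\alpha/2)&&(d=3),\\
G(\alpha)&\geq2\alpha-4.26\alpha^4\geq2\alpha-1.5\alpha^2+0.5\alpha^3\geq\varphi(\alpha/2)&&(d=4).
\end{align*}
Hence $u_1\leq d\alpha/4$. Substituting this in~\eqref{eq:phi} gives~\eqref{eq:v-bound}.
\end{proof}

We next compare two tails $(u_i,v_i)$ and $(u'_i,v'_i)$, which may be equal. A number $\kappa\in(0,1)$ is \emph{admissible} for them if
\[
\tfrac d4\slope{u_1}{u'_1}(1+\kappa)^2\leq\kappa .
\]

\begin{lemma}
\label{lem:linear}
Let $\kappa$ be admissible. Let $(\Delta_i)$ and $(\Gamma_i)$ be bounded non-negative sequences with
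\[
2\Gamma_i\leq\slope{v_i}{v'_i}(\Delta_i+\Delta_{i+1}),\qquad
2\Delta_{i+1}\leq\slope{u_{i+1}}{u'_{i+1}}(\Gamma_i+\Gamma_{i+1})\qquad(i\geq0).
\]
Then $\Delta_i\leq\kappa^i\Delta_0$ for all $i$.
\end{lemma}

\begin{proof}
Put $\eta=\kappa/(1+\kappa)^2<\frac14$. The two slopes are at most $d$ and $\slope{u_1}{u'_1}$ respectively, so $\Delta_{i+1}\leq\eta(\Delta_i+2\Delta_{i+1}+\Delta_{i+2})$. The sequence $\kappa^i\Delta_0$ satisfies this with equality. Therefore $M=\sup_{i\geq0}(\Delta_i-\kappa^i\Delta_0)$ satisfies $0\leq M\leq4\eta M$, and $M=0$.
\end{proof}

\begin{corollary}
\label{cor:L}
Consider two tails with $u_0,u'_0\leq y_*$. The number $\kappa_d$ is admissible for them, where $\kappa_3=0.11$, $\kappa_4=0.02$, and $\kappa_d=0.01$ for $d\geq5$. If $u_0=u'_0$ then the tails coincide. There is a number $L$ such that, for every admissible $\kappa$,
\begin{equation}
\label{eq:L}
v_0'^d-v_0^d=L\,(u_0^d-u_0'^d),\qquad
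\tfrac{1-\kappa}2\slope{v_0}{v'_0}\leq L\leq\tfrac{1+\kappa}2\slope{v_0}{v'_0}.
\end{equation}
For equal tails we take $L=\frac12\slope{v_0}{v_0}$. If $u_0,u'_0\leq\gamma$, then $L\slope{u_0}{u'_0}<2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:decay}, the numbers $u_1,u'_1$ are at most $0.197$ for $d=3$ and at most $0.168$ for $d=4$. For $d\geq5$, the same lemma and~\eqref{eq:crude} bound them by $\frac d4(1+0.6^d)^2\,0.6^d<0.12$. Admissibility of $\kappa_d$ now follows from~\eqref{eq:slope}.

Lemma~\ref{lem:linear} applies to $\Delta_i=|u_i^d-u_i'^d|$ and $\Gamma_i=|v_i^d-v_i'^d|$. This shows that $u_0$ determines the tail. It also gives~\eqref{eq:L}, because $2(v'_0-v_0)=(u_0^d-u_0'^d)+(u_1^d-u_1'^d)$. The last claim follows from $\frac12(1+\kappa_d)d^2\gamma^{d-1}<1.75$.
\end{proof}

\begin{lemma}
\label{lem:exist}
For every $u_0\in[0,\gamma]$ exactly one tail starts at $u_0$. Its term $v_0$ depends continuously on $u_0$.
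\end{lemma}

\begin{proof}
Uniqueness and continuity follow from Corollary~\ref{cor:L}. For existence, consider the non-increasing sequences $u$ with the given first term and with $0\leq u_i\leq0.6^iu_0$. Put $(\Lambda u)_0=u_0$ and, with $\varphi(m)=1-(1-m)^d$,
\[
(\Lambda u)_{i+1}=\tfrac12\,\varphi\Big(\frac{u_i^d+u_{i+1}^d}2\Big)+\tfrac12\,\varphi\Big(\frac{u_{i+1}^d+u_{i+2}^d}2\Big).
\]
The operator $\Lambda$ is monotone. It preserves our set of sequences, because $\varphi(m)\leq dm$ and $\frac d4(1+0.6^d)^2\gamma^{d-1}<0.6$. The iterates of $(u_0,0,0,\ldots)$ increase to a fixed point. Together with $v_i=1-(u_i^d+u_{i+1}^d)/2$ it satisfies~\eqref{eq:tail}, and $v_0\geq1-\gamma^d>u_0$.
\end{proof}

\section{Two inequalities}
\label{sec:ineq}

Fix a centred profile and name its central terms
\[
(z_{-3},z_{-2},z_{-1},z_0,z_1,z_2,z_3)=(r,Y,s,y,x,t,X).
\]
Thus $s\leq y\leq x$, and~\eqref{eq:rec} at $k=-1,0,1,2$ reads
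\begin{equation}
\label{eq:four}
\begin{aligned}
2(1-s)&=y^d+Y^d,&\qquad 2(1-y)&=s^d+x^d,\\
2(1-x)&=y^d+t^d,& 2(1-t)&=x^d+X^d .
\end{aligned}
\end{equation}
Reading the profile outwards gives three tails, namely $y,x,t,X,\ldots$ and $t,X,z_4,\ldots$ to the right, and $s,Y,r,\ldots$ to the left. Lemma~\ref{lem:decay} gives $t<\gamma$. Lemma~\ref{lem:head}, applied to $s,r,Y$, gives $s<\gamma$.

The first inequality compares the profile with its image under $k\mapsto-1-k$.

\begin{proposition}
\label{pro:low}
If $y\leq y_*$, then some $\kappa$ admissible for the tails starting at $y$ and $s$ satisfies
\begin{equation}
\label{eq:low}
\slope sy\Big(1+\frac{1+\kappa}2\slope xY\Big)<2 .
\end{equation}
\end{proposition}

\begin{proof}
For $d\geq5$ take $\kappa=0.01$. The left-hand side is at most $\slope{0.55}{0.6}(1+0.505d)$, which is less than $1.94$ for $d=5$. Passing from $d$ to $d+1$ multiplies the two factors by at most $0.72$ and $1.15$. So the bound holds for all $d\geq5$.

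Now let $d\leq4$, and put $\alpha=y^d$, $\beta=s^d$, $Q=\alpha^2+\alpha\beta+\beta^2$. We take $\kappa=0.02$ for $d=4$ and $\kappa=0.46Q$ for $d=3$. Admissibility of the latter is checked below. Since $x\leq1-\alpha/2$ and $Y\leq1-\beta/2$, the left-hand side of~\eqref{eq:low} is at most
\[
\Pi(s,y)=\slope sy+(1+\kappa)\cdot\tfrac12\slope sy\slope{1-\tfrac\alpha2}{1-\tfrac\beta2}.
\]
The expression that multiplies $1+\kappa$ is the slope, between $s$ and $y$, of the function $1-(1-u^d/2)^d$. This function is convex when $u^d\leq2/(d+1)$, in particular on $[0,0.64]$. Thus $\Pi$ increases in both arguments.

Adding the first two equations of~\eqref{eq:four} gives $2(s+y)=2-\alpha-\beta+(1-x^d)+(1-Y^d)$. By~\eqref{eq:v-bound} and $s\leq y\leq0.64$, we obtain $\omega(s)+\omega(y)\leq2$, where
\[
\omega(u)=2u-0.5u^3+0.55u^6\quad(d=3),\qquad\omega(u)=2u-u^4\quad(d=4).
\]
Both functions increase on $[0,0.64]$. Let $m=0.533$ for $d=3$ and $m=0.555$ for $d=4$, and consider the segment
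\[
I=\{(m-e,\ m+e)\mid0\leq e\leq0.64-m\}.
\]
We will show that on $I$ the sum of the two values of $\omega$ exceeds $2$, while $\Pi<2$. The first fact forces $s+y<2m$, so $(s,y)$ lies coordinatewise below a point of $I$. The second fact then gives~\eqref{eq:low}. In the rest of the proof $(s,y)$ denotes a point of $I$.

\case{Case $d=4$}
Here $\omega(s)+\omega(y)\geq2.22-0.47^4-0.64^4>2$, and $\slope sy=4m^3+4me^2\leq0.7$. The numbers $1-\alpha/2$ and $1-\beta/2$ have mean at most $1-m^4/2<0.953$ and half-difference at most $0.03$, so their slope is at most $3.47$. Hence $\Pi\leq0.7\,(1+0.51\cdot3.47)<1.94$.

\case{Case $d=3$}
Here $e^2\leq0.01145$, and
\[
\slope sy=3m^2+e^2,\qquad\alpha+\beta=2m^3+6me^2,\qquad\alpha-\beta=2e\slope sy,
\]
with $3m^2=0.852267$, $2m^3=0.302838\ldots$, and $6m=3.198$. It follows that
\[
\alpha^2+\beta^2\geq0.0458+2.42e^2,\qquad Q\leq0.0688+2.287e^2\leq0.095 .
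\]
The first bound gives $\omega(s)+\omega(y)\geq2.005-0.27e^2>2$. The second one gives
\[
\tfrac12\slope{1-\tfrac\alpha2}{1-\tfrac\beta2}=\tfrac32-\tfrac34(\alpha+\beta)+\tfrac18Q\leq1.2815-2.11e^2,\qquad
1+\kappa\leq1.0317+1.06e^2 .
\]
Therefore
\[
\Pi\leq(0.8523+e^2)(2.3222-0.81e^2)\leq1.9793+1.64e^2<1.999 .
\]
Finally, $Q$ is increasing, so $Q\leq0.095$ for the original profile as well. There $\slope tr\leq\frac9{16}Q$ by Lemma~\ref{lem:decay}. Since $\frac{27}{64}(1+0.46\cdot0.095)^2<0.46$, the number $\kappa=0.46Q$ is admissible.
\end{proof}

The second inequality compares the profile with its image under $k\mapsto1-k$. Let $L$ be the number from Corollary~\ref{cor:L} for the tails starting at $s$ and $t$, and put
\[
C=\slope yx,\qquad c=\slope ts .
\]
We have $L>0$, $c>0$, and $Lc<2$. Subtracting the equations of~\eqref{eq:four} in pairs gives
\begin{equation}
\label{eq:diff}
(2-Lc)(s-t)=C(x-y),\qquad2(x-y)=C(x-y)+c(s-t).
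\end{equation}
In particular $t\leq s$.

\begin{proposition}
\label{pro:high}
If $y\geq y_*$, then
\begin{equation}
\label{eq:high}
C\Big(1+\frac c{2-Lc}\Big)>2 .
\end{equation}
\end{proposition}

\begin{proof}
For $d\geq5$ we show that $C\geq2$. As $t\leq0.6y$, we have $x\geq x_0$, where $x_0=1-0.54y^d$.

\case{Case $d\geq6$}
Put $n=d-1$, $y_1=d^{-1/n}$, and $y_2=(2/d)^{1/n}$. If $y\geq y_2$, then $C\geq dy^{d-1}\geq2$.

Let $y_1\leq y\leq y_2$. By~\eqref{eq:slope} it suffices to show that $y+x_0\geq2y_2$, and by concavity we only need to check the endpoints. At $y_2$ the inequality says that $(d/2)^{1/n}\geq1+1.08/d$, which holds because $\log(d/2)>1.08$. At $y_1$ it says that $d^{1/n}\geq2\cdot2^{1/n}-1+0.54/d$. This follows from $4^{1/n}\geq2\cdot2^{1/n}-1$ and
\[
d^{1/n}-4^{1/n}\geq4^{1/n}\,\frac{\log(d/4)}n\geq\frac{0.54}d .
\]
For $d=6$ the middle term exceeds $0.1$, and for $d\geq7$ we have $\log(d/4)>0.54$.

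Let $0.6\leq y\leq y_1$. The concave function $2y-1-0.54\,d\,y^d$ is positive at $0.6$, and at $y_1$ it equals $1.46y_1-1$, which is positive as $y_1>0.69$. Hence $x_0^d\geq1-0.54\,d\,y^d>2(1-y)$, and so $x_0^d-y^d>2(x_0-y)$. The check at $y_2$ above shows that $x_0>y$ whenever $y<y_2$. Thus $C\geq\slope y{x_0}>2$.

\case{Case $d=5$}
Since $x\geq y$ and $x_0$ is concave in $y$, the point $(y,x)$ lies coordinatewise above a point of the segment from $(0.81,0.81)$ to $(0.6,0.958)$. Write that point as $(m-e,m+e)$, with $m=0.81-0.031\theta$, $e=0.179\theta$, and $\theta\in[0,1]$. Then
\[
C\geq5m^4+10m^2e^2\geq2.152-0.33\theta+0.194\theta^2>2.01 .
\]

In the two remaining cases we use the following sums of the equations in~\eqref{eq:four}, where $P=x+y$, $\sigma=s+t$, and $W=s^d+t^d$:
\begin{equation}
\label{eq:sums}
x^d+y^d=4-2P-W,\qquad\sigma=P-1+\tfrac12\big(W+(1-X^d)+(1-Y^d)\big).
\end{equation}

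\case{Case $d=4$}
Now $t\leq y^4$, so $x\geq1-(y^4+y^{16})/2$. As before, $(y,x)$ lies above a point $(m-e,m+e)$ of the segment from $(0.79,0.79)$ to $(0.64,0.915)$, with $m=0.79-0.0125\theta$ and $e=0.1375\theta$. Then
\[
C\geq4m^3+4me^2\geq1.972-0.094\theta+0.058\theta^2>1.93 .
\]
By~\eqref{eq:sums} we have $\sigma\geq P-1\geq0.555$, so $c\geq\sigma^3/2>0.085$. Hence $C(1+c/2)>2.01$.

\case{Case $d=3$}
Put $D=(x-y)^2$ and $E=(s-t)^2$, so that
\[
C=\tfrac14(3P^2+D),\qquad c=\tfrac14(3\sigma^2+E),\qquad W=\tfrac14\sigma(\sigma^2+3E).
\]

We start with rough bounds. From $x\leq1-y^3/2$ and $y\geq0.64$ we get $D\leq0.0525$. By~\eqref{eq:four} and~\eqref{eq:v-bound} we have $2s-1.5s^3\leq1-0.64^3$. The left-hand side increases on $[0,\gamma]$, so $s<0.43$. Lemma~\ref{lem:decay} gives $t\leq0.346$, $r\leq0.06$, and $z_4\leq0.032$. Hence $W\leq0.121$, the mean of $X$ and $Y$ is at least $0.9696$, and $0.006$ is admissible for the tails starting at $s$ and $t$. By~\eqref{eq:slope} and~\eqref{eq:L},
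\[
L\geq0.497\cdot3\cdot0.9696^2>1.4 .
\]
Also, $Y\leq1-s^3/2$ and $s^3<0.08$ give $1-Y^3\geq1.44s^3$. In the same way $1-X^3\geq1.44t^3$.

The first equation of~\eqref{eq:sums} says that $P^3+8P=16-4W-3DP$. It implies that $1.49\leq P\leq1.542$. The polynomial $P^3+8P$ is less than $16$ at $1.5418$, and its slope between this point and any point of $[1.49,1.5418)$ is at least $14.89$. Therefore $P\geq1.5418-0.27W-0.311D$. We substitute this in the formula for $C$ and in the second equation of~\eqref{eq:sums}:
\begin{equation}
\label{eq:C-sigma}
C\geq1.7828-0.625W-0.47D,\qquad\sigma\geq0.5418+0.95W-0.311D .
\end{equation}

We now sharpen the bound on $\sigma$. By~\eqref{eq:C-sigma} we have $C\geq1.68$ and $\sigma\geq0.525$. Then $W\geq\sigma^3/4\geq0.036$, so $\sigma\geq0.559$ and $c\geq0.234$. Thus $2-Lc\leq1.68\leq C$, and~\eqref{eq:diff} gives $E\geq D$. Expanding $W$ in~\eqref{eq:C-sigma}, we find
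\[
\sigma-0.2375\sigma^3\geq0.5418+0.7125\,\sigma E-0.311D\geq0.5418 .
\]
Hence $\sigma\geq0.59$, and the same inequality then gives
\begin{equation}
\label{eq:sigma}
\sigma-0.59\geq0.42E-0.311D .
\end{equation}
Note also that $\sigma\leq0.78$, $c\geq0.261$, and $E=(2s-\sigma)^2\leq0.073$.

Inequality~\eqref{eq:high} is equivalent to $C+2c/(2-(L-1)c)>2$. The second summand is at least $c/(1-0.2c)\geq1.055c$. By~\eqref{eq:C-sigma},
\[
C+1.055c\geq1.7828+B(\sigma)+0.26375E-0.47D,
\]
where $B(\sigma)=0.79125\sigma^2-0.15625\sigma^3-0.46875\,\sigma E$. We have $B(0.59)\geq0.2433-0.2766E$, and $B'\geq0.73$ on $[0.59,0.78]$. Using~\eqref{eq:sigma}, $E\geq D$, and $D\leq0.0525$, we conclude that
\[
C+1.055c\geq2.026+0.29E-0.7D\geq2.026-0.41D>2.004 .\qedhere
\]
\end{proof}

\section{Two solutions}
\label{sec:two}

Two consecutive terms of a profile determine all the others through~\eqref{eq:rec}. So a centred profile with $s=y$ is invariant under $k\mapsto-1-k$, and one with $x=y$ is invariant under $k\mapsto1-k$. No profile is invariant under two different reflections, since it would then be periodic.

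\begin{proposition}
\label{pro:two}
There are exactly two centred profiles. One has $s=y<y_*$, and the other has $x=y>y_*$.
\end{proposition}

\begin{proof}
Take a centred profile. If $y\leq y_*$, let $L$ be given by Corollary~\ref{cor:L} for the tails starting at $y$ and $s$. By~\eqref{eq:four} we have $2(y-s)=\slope sy(1+L)(y-s)$, so Proposition~\ref{pro:low} forces $s=y$. If $y\geq y_*$, then~\eqref{eq:diff} and Proposition~\ref{pro:high} force $x=y$. These conclusions exclude each other, so the profile is of one of the two stated kinds.

We next show that there is at most one profile of each kind. Take two centred profiles of the same kind, and let $L$ be given by Corollary~\ref{cor:L} for the tails starting at $s$ and $s'$. With $\rho=\slope s{s'}$, the first equation of~\eqref{eq:four} gives
\begin{equation}
\label{eq:unique}
y'^d-y^d=(2-L\rho)(s-s').
\end{equation}
If $s=s'$, then $y=y'$ and the profiles coincide. Suppose that $s>s'$, so that $y'>y$. This is impossible if $s=y$ and $s'=y'$. If $x=y$ and $x'=y'$, then
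\[
\rho(s-s')=2(y'-y)+(y'^d-y^d)>(2-L\rho)(s-s'),
\]
that is, $(1+L)\rho>2$. But here $s=t$ and $s'=t'$. By Lemma~\ref{lem:decay} both are less than $\tau$, where $\tau=0.4$ for $d\leq4$ and $\tau=0.55$ for $d\geq5$. Thus $(1+L)\rho\leq\big(1+\frac d2(1+\kappa_d)\big)d\tau^{d-1}<1.7$, a contradiction.

It remains to construct the profiles. For $s\in[0,\gamma]$ let $Y(s)$ be the term $v_0$ of the tail starting at $s$, see Lemma~\ref{lem:exist}. The continuous function $2(1-s)-Y(s)^d-s^d$ equals $1$ at $0$, and it is negative at $\gamma$ by Lemma~\ref{lem:head}. Let $s_1$ be its least zero. With the tail starting at $s_1$, the sequence
\[
\ldots,u_1,v_0,u_0,u_0,v_0,u_1,\ldots\qquad(z_{-1}=z_0=u_0)
\]
is a centred profile of the first kind.

For $s\in[0,s_1]$ put $y(s)=\big(2(1-s)-Y(s)^d\big)^{1/d}$, so that $y(s)\geq s$. The function $2(1-y(s))-y(s)^d-s^d$ equals $-1$ at $0$ and $Y(s_1)^d-s_1^d>0$ at $s_1$. Let $s_2$ be a zero, put $y=y(s_2)$, and take the tail starting at $s_2$. Then $u_0\leq y=1-(y^d+u_0^d)/2\leq v_0$. Hence
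\[
\ldots,u_1,v_0,u_0,y,y,u_0,v_0,u_1,\ldots\qquad(z_0=z_1=y)
\]
is a centred profile of the second kind.
\end{proof}

Let $S_0$ and $U_0$ be the solutions whose profiles have $s=y$ and $x=y$, respectively. Each of these profiles is invariant under one reflection, so any other reflection only shifts it. By Lemma~\ref{lem:centre}, the lattice solutions are exactly the shifts of $S_0$ and $U_0$. The two families are disjoint: their profiles are invariant under reflections $k\mapsto m-k$ with $m\equiv-1$ and $m\equiv1\pmod4$, respectively.

\section{Limit distributions}
\label{sec:limit}

We now turn to the iterates of $T$. Applied to the two symmetric profiles, the inequalities of Section~\ref{sec:ineq} describe their local behaviour.

\begin{lemma}
\label{lem:attract}
For all lattice laws $\mu$ in a neighbourhood of $S_0$, the sequence $T^n\mu$ converges to $S_0$ exponentially fast.
\end{lemma}

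\begin{proof}
Formula~\eqref{eq:T} defines a smooth map of $\ell^\infty(\Z)$. It suffices to show that its derivative $A$ at $S_0$ has spectral radius less than $1$. Let $z$ be the profile of $S_0$ and $c_k=dz_k^{d-1}$. We place the $j$th coordinate at the index $2j+1$. Then $A$ acts by the substitution $h_k\leftarrow\frac12c_k(h_{k-1}+h_{k+1})$, first at all even and then at all odd indices. So $A$ is a non-negative tridiagonal matrix. Its entries tend to zero at infinity, because $c_kc_{k+1}$ does, and hence $A$ is compact.

Suppose that the spectral radius is at least $1$. By the Krein--Rutman theorem~\cite{KR}, a compact positive operator on $\ell^\infty$ with positive spectral radius has this radius as an eigenvalue, with a non-negative eigenvector. We obtain a bounded non-zero sequence $h\geq0$ with $2h_k\leq c_k(h_{k-1}+h_{k+1})$ for all $k$. After adding its mirror image, we may assume that $h_k=h_{-1-k}$.

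Take $\kappa$ from Proposition~\ref{pro:low}, and apply Lemma~\ref{lem:linear} to $\Delta_i=h_{2i}$ and $\Gamma_i=h_{2i+1}$. It gives $h_{2i}\leq\kappa^ih_0$ for $i\geq0$. In particular $h_0>0$, as otherwise $h$ would vanish. Now
\[
2h_0\leq c_0(h_0+h_1)\leq c_0\Big(1+\frac{1+\kappa}2c_1\Big)h_0 .
\]
Since $c_0=\slope sy$ and $c_1=\slope xY$, this contradicts~\eqref{eq:low}.
\end{proof}

\begin{lemma}
\label{lem:repel}
If $\mu\prec\mu'$ are lattice laws, then $T^n\mu$ and $T^n\mu'$ do not both converge to $U_0$.
\end{lemma}

\begin{proof}
Suppose that they do. Let $h^n_{2j+1}\geq0$ be the difference of the distribution functions of $T^n\mu$ and $T^n\mu'$ at $2j$. Let $h^n_{2j}$ be the absolute difference of the numbers $z_{2j}^d$ computed from these two laws by~\eqref{eq:T}. Then
\[
2h^n_k=c^n_k(h^n_{k-1}+h^n_{k+1})\quad(k\text{ even}),\qquad
2h^{n+1}_k=c^n_k(h^n_{k-1}+h^n_{k+1})\quad(k\text{ odd}),
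\]
where $c^n_k$ is the slope between the two values of $z_k$. As $n\to\infty$, we have $h^n_k\to0$ and $c^n_k\to c_k=dz_k^{d-1}$, with $z$ the profile of $U_0$. Each formula in~\eqref{eq:T} is strictly monotone in its arguments, so a positive difference spreads to both neighbours. Thus, for each $k$, we have $h^n_k>0$ for all large $n$.

Fix $\theta\in(0,1)$ and consider the indices $-2\leq k\leq3$. Choose $n_0$ such that $h^n_k>0$ and $c^n_k\geq\theta c_k$ for $n\geq n_0$. Choose $n_1\geq n_0$ such that $h^{n_1+1}_k\leq h^{n_0}_k$. The sums $H_k=\sum_{n=n_0}^{n_1}h^n_k$ then satisfy $2H_k\geq\theta c_k(H_{k-1}+H_{k+1})$ at these indices.

In the notation of Proposition~\ref{pro:high}, we have $c_0=c_1=C$, $c_{-1}=c_2=c$, and $c_{-2}=c_3=2L$. Hence the positive numbers $A_i=H_{-i}+H_{1+i}$ satisfy
\[
2A_0\geq\theta C(A_0+A_1),\qquad2A_1\geq\theta c(A_0+A_2),\qquad A_2\geq\theta LA_1 .
\]
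It follows that $\theta C\big(1+\theta c/(2-\theta^2Lc)\big)\leq2$. Letting $\theta\to1$, we contradict~\eqref{eq:high}.
\end{proof}

To pass from local to global behaviour we use a Lyapunov function. It is a potential of the kind used for spatially coupled recursions, see~\cite{YJNP}.

\begin{lemma}
\label{lem:converge}
For every lattice law $\mu$, the sequence $T^n\mu$ converges to a solution.
\end{lemma}

\begin{proof}
For large $m$, the pointwise maximum of the distribution functions of $\mu$ and $S_0-2m$ is uniformly close to the latter. Likewise, the minimum for $\mu$ and $S_0+2m$ is close to the latter. By Lemma~\ref{lem:attract} and monotonicity, $T^n\mu$ lies between two sequences that converge to $S_0-2m$ and $S_0+2m$. So the orbit is tight. Its set $\Omega$ of limit points is non-empty and compact, satisfies $T\Omega=\Omega$, and lies between $S_0-2m$ and $S_0+2m$. If $\Omega$ contains a shift of $S_0$, then Lemma~\ref{lem:attract} finishes the proof. Assume that it does not.

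Let $g_k(w)=w^d$ for odd $k$, and $g_k(w)=1-(1-w)^d$ for even $k$. Given a law $F$, put $w_{2j+1}=F_j$ and $w_{2j}=g_{2j}\big((F_{j-1}+F_j)/2\big)$. By~\eqref{eq:T}, passing from $F$ to $TF$ amounts to the substitution $w_k\leftarrow g_k\big((w_{k-1}+w_{k+1})/2\big)$, first at all odd and then at all even indices. Define
\[
\Psi_k(w)=\int_0^w\big(g_k^{-1}(u)-u\big)\,du,\qquad
\En(F)=\sum_{j\in\Z}\ \sum_{k=2j}^{2j+1}\Big(\tfrac14(w_{k+1}-w_k)^2+\Psi_k(w_k)\Big).
\]
The functions $\Psi_k$ are Lipschitz, $\Psi_k(0)=0$, and $\Psi_0(1)+\Psi_1(1)=0$. By Lemma~\ref{lem:decay}, the distribution function of $S_0$ approaches its limits geometrically. Hence the sum over $j$ converges absolutely and uniformly on $\Omega$, and $\En$ is continuous there. It is also invariant under shifts.

The derivative of the sum with respect to $w_k$ is $g_k^{-1}(w_k)-(w_{k-1}+w_{k+1})/2$, which is strictly increasing in $w_k$. So each substitution moves $w_k$ to its unique minimiser, given the neighbours. Therefore $\En(TF)\leq\En(F)$ on $\Omega$, with equality only if $TF=F$.

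Every $\nu\in\Omega$ lies on an orbit $(\nu_n)_{n\in\Z}$ in $\Omega$. The sequence $\En(\nu_n)$ is monotone, so the limit points of this orbit at $+\infty$ and at $-\infty$ are solutions. By our assumption they are shifts of $U_0$, and thus have the same value of $\En$. Hence $\En$ is constant on the orbit, and $\nu$ itself is a shift of $U_0$. So $\Omega$ is a finite set of solutions. This implies that the distance between $T^{n+1}\mu$ and $T^n\mu$ tends to zero, and therefore $\Omega$ is a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We will choose $S$ and $U$ among the shifts of $S_0$ and $U_0$. For any such choice, Item~1 was proved in Section~\ref{sec:two}, and Item~2 follows from Lemmas~\ref{lem:attract}, \ref{lem:repel}, and~\ref{lem:converge}.

We first show that $\lim_nT^n\delta_0$ is a shift of $S_0$. Suppose instead that it is a shift $U'$ of $U_0$. Let $N\mu$ be the law of $\max_i(\xi_i-V_i)$, where the $V_i$ are independent with law $\mu$. Since the signs are symmetric, $T=N^2$, so $N$ commutes with $T$. If a solution $\mu$ has profile $z$, then the distribution function of $N\mu-1$ at $2j$ is $z_{-2j-2}^d$. Thus $N\mu-1$ has the reflected profile $(z_{-1-k})_k$.

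The law $\nu=N\delta_0-1$ satisfies $\delta_{-2}\prec\nu\prec\delta_0$, and $T^n\nu$ converges to $NU'-1$. This limit is a shift of $U_0$ lying between $U'-2$ and $U'$, so it equals one of them. We contradict Lemma~\ref{lem:repel}, either for the pair $\delta_{-2},\nu$ or for the pair $\nu,\delta_0$.

Put $S=\lim_nT^n\delta_0$, so that $T^n\delta_2\to S+2$. The limit of $T^n\mu_p$ is monotone in $p$ and lies between $S$ and $S+2$. The sets of those $p$ for which it equals $S$, respectively $S+2$, are disjoint and open in $[0,1]$, and they contain $0$, respectively $1$. So some $p_c\in(0,1)$ belongs to neither set. Its limit is a shift $U$ of $U_0$ with $S\prec U\prec S+2$. No other lattice solution lies strictly between $S$ and $S+2$. By Lemma~\ref{lem:repel}, no other $p$ has the limit $U$. Monotonicity now gives Item~3.
\end{proof}

\section{Real values and the binary tree}
\label{sec:real}

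Let $F$ be the distribution function of an arbitrary law on $\R$. For $\theta\in\R$, the \emph{section} of $F$ at $\theta$ is the lattice law given by the sequence $\big(F(\theta+2j)\big)_j$. The derivation of~\eqref{eq:T} shows that each section evolves under $T$ on its own. In particular, a law is a solution if and only if all its sections are.

\begin{corollary}
Let $d\geq3$, and write $(S_j)$ and $(U_j)$ for the sequences of the laws $S$ and $U$. A distribution function $F$ on $\R$ is a solution if and only if there are reals $a\leq b\leq a+2$ such that, for all $j\in\Z$,
\[
F(\theta+2j)=\begin{cases}U_j&\text{if }a\leq\theta<b,\\ S_j&\text{if }b\leq\theta<a+2.\end{cases}
\]
For every law $\mu$ on $\R$, the sequence $T^n\mu$ converges in distribution to a solution.
\end{corollary}

\begin{proof}
The formula defines a distribution function, because $U_j\leq S_j\leq U_{j+1}$. All its sections are solutions.

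Conversely, the sections of a solution belong to the chain
\[
\cdots\prec U-2\prec S\prec U\prec S+2\prec\cdots .
\]
They are non-increasing and right-continuous in $\theta$, and adding $2$ to $\theta$ moves a section two places down the chain. Let $a$ be the least $\theta$ whose section is at most $U$, and $b$ the least $\theta$ whose section is at most $S$. These numbers have the required properties.

Finally, by Theorem~\ref{thm:main}, the distribution functions of $T^n\mu$ converge pointwise to a non-decreasing function all of whose sections lie in the chain. As the chain is discrete, the right-continuous version of this function has the same property, so it is a solution.
\end{proof}

For the binary tree the recurrence~\eqref{eq:rec} can be solved explicitly, and the solutions are no longer isolated.

\begin{theorem}
Let $d=2$. A distribution function $F$ on $\R$ is a solution if and only if
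\[
F(\theta+2)=2\sqrt{F(\theta)}-F(\theta)\qquad\text{for all }\theta\in\R.
\]
In particular, for every $q\in(0,1)$ there is exactly one lattice solution with $F(0)=q$, and there are no other lattice solutions.
\end{theorem}

\begin{proof}
It suffices to treat lattice laws. If $F_{j+1}=2\sqrt{F_j}-F_j$ for all $j$, then~\eqref{eq:T} gives $z_{2j+2}=1-\sqrt{F_j}$ and $z_{2j}^2=1-F_j$. Hence $z_{2j+1}=\sqrt{F_j}$ and $TF=F$.

Conversely, given a profile, put $a_j=z_{2j+1}+z_{2j+2}-1$ and $e_j=z_{2j}^2+z_{2j+1}^2-1$. Equation~\eqref{eq:rec} at $2j+1$ and at $2j+2$ gives
\[
e_j=-a_j\,(1-z_{2j+1}+z_{2j+2}),\qquad e_{j+1}=-a_j\,(1+z_{2j+1}-z_{2j+2}).
\]
Both brackets are positive, so the numbers $a_j$ and $e_j$ either all vanish or are all non-zero. For all sufficiently negative $j$ we have $z_{2j+2}\geq z_{2j+1}$, and thus $|e_j|\geq|e_{j+1}|$. Since $e_j\to0$ as $j\to-\infty$, all these numbers vanish. The equation $a_j=0$ says that $F_j+F_{j+1}=2\sqrt{F_j}$.

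For the last claim, note that $q\mapsto2\sqrt q-q$ is an increasing bijection of $[0,1]$ that fixes $0$ and $1$ and moves every other point up. So its two-sided orbit through $q$ is a distribution function exactly when $0<q<1$.
\end{proof}

\section{Conclusions}

We have listed all solutions of the distributional equation of the noisy min-max game. For $d\geq3$ we have also shown that every boundary law leads to a limit distribution, and that the passage from one stable limit to the next happens at a single parameter. The argument rests on the symmetry between the players. Propositions~\ref{pro:low} and~\ref{pro:high} show that every lattice solution inherits this symmetry, and they decide which solution is stable. The binary tree shows that this needs quantitative input, since there all but countably many lattice solutions are asymmetric.

Our proof uses the fact that fair signs lead to a reversible recurrence of second order. For other symmetric weights the recurrence has higher order, and we do not know how many solutions to expect. We also have no formula for the critical parameter $p_c$.

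\end{document}
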